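\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}

\title[The $B$ model in extremal transitions]{Reconstruction of the $B$ model in\\ extremal transitions of Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

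\begin{document}

\begin{abstract}
For every projective extremal transition between Calabi--Yau threefolds $X$ and $Y$, we show that the periods of the complement $Y^\circ$ of the exceptional locus, linked along that locus, determine the variation of Hodge structures on the whole moduli space of $X$ up to isogeny. For conifold transitions the linking is unnecessary, a finite jet at a single point suffices, and the prepotential of $X$ is given by a closed formula. This extends the $B$ model statements in the $A+B$ theorem of Lee, Lin and Wang.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Statements of main results}

Let $X$ be a smooth projective Calabi--Yau threefold, so that $K_X\cong\OO_X$ and $H^1(\OO_X)=0$. An \emph{extremal transition} $X\nearrow Y$ consists of a projective degeneration of $X$ to a Calabi--Yau threefold $\bar X$ with canonical singularities, together with a projective crepant resolution $\psi:Y\to\bar X$. We put no condition on the relative Picard number, and the singular locus $\Sigma\subset\bar X$ may contain curves. If $\Sigma$ consists of nodes, this is a \emph{conifold transition}. Set
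$$Y^\circ:=Y\setminus\psi^{-1}(\Sigma)\cong\bar X\setminus\Sigma,\qquad h:=h^{2,1}(X).$$
The $B$ model $B(X)$ is the variation of Hodge structures (VHS) on $H^3(X)$.

The main theorem of Lee--Lin--Wang \cite[Theorem 0.3]{LLW} treats conifold transitions with $[X]$ close to $[\bar X]$. Its parts (2) and (4) concern the $B$ model. They say that $B(Y)$ is a sub-theory of $B(X)$, and that $B(X)$ can be recovered from a refined $B$ model of $Y^\circ$ and the relation matrix $A$ of the exceptional curves. The recovery is not constructive. We extend these statements to all extremal transitions and sharpen them in the conifold case.

Topologically, $X$ is the union of a compact core of $Y^\circ$ and the Milnor fiber $F$ of $\Sigma$. Let $V\subset H_3(X,\Q)$ be the image of $H_3(F,\Q)$, and let $V_0:=V\cap V^\perp$. By the \emph{$B$ model of $Y^\circ$} we mean the set of period vectors in $H^3(Y^\circ,\C)$ of the volume forms on deformations of $Y^\circ$. The \emph{linked} $B$ model also records the local periods in $H^3(F,\C)$. For nodes, this additional information is exactly the matrix $A$. We call $B(X)$ and $B(X')$ \emph{isogenous} if the two rational VHS become isomorphic on a common generically finite cover of the moduli spaces. Precise definitions are in \S\ref{s:models}.

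\begin{theorem}\label{t:main}
Let $X\nearrow Y$ be any projective extremal transition of Calabi--Yau threefolds.
\begin{enumerate}
\item The linked $B$ model of $Y^\circ$ determines $B(X)$ globally. That is, if an extremal transition $X'\nearrow Y'$ has an isomorphic linked $B$ model, then $B(X)$ and $B(X')$ are isogenous.
\item Assume $V_0\ne0$. If $\dim V\le h$, the $B$ model of $Y^\circ$ determines $B(X)$ in the same sense, without any linking. This applies to every conifold transition. The bound is sharp: if $\dim V>h$, the $B$ model of $Y^\circ$ contains an open subset of its linear span.
\item If $Y$ is very general in its moduli, then $B(Y)$ is a sub-theory of $B(X)$, carried by $V^\perp/V_0\cong H_3(Y,\Q)$.
\end{enumerate}
\end{theorem}

We briefly explain (1). The linked $B$ model misses $\dim V_0$ periods of $X$. If $V_0=0$, only the passage from a germ to the whole moduli space is at issue. If $V_0\neq0$, the differential equations of Hodge theory leave free a homogeneous function of $\dim V_0$ variables. In this case we show that the monodromy of $X$ is Zariski dense in the symplectic group. We then prove, by the Ax--Schanuel theorem, that for such $X$ \emph{any $h+2$ independent periods determine all $2h+2$} (Theorem \ref{t:rigid}). An extremal transition always supplies that many.

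For conifold transitions the reconstruction can be written down, including the integral structure. Let $A=(a_{ij})\in M_{k\times\mu}(\Z)$ be the relation matrix of the $k$ exceptional curves. The periods of $Y^\circ$ consist of the periods $r_1,\dots,r_\mu$ over a basis of $V$ and of periods $x_p,y_p$, $0\le p\le h^{2,1}(Y)$, extending those of $Y$. The $B$ model of $Y^\circ$ is the graph of a holomorphic map $y=y(x,r)$ near a point $(x^0,0)$. Put $w_i=\sum_ja_{ij}r_j$, and let $y_p^{(\nu)}$ be the part of $y_p$ of degree $\nu$ in $r$.

\begin{theorem}\label{t:formula}
For a projective conifold transition, the prepotential of $X$ near $[\bar X]$ is
\begin{multline*}
u=\sum_{i=1}^k\frac{w_i^2\,(\log w_i-\frac12)}{4\pi\ii}
+\frac12\sum_{j,l}\ell_{jl}\,r_jr_l\\
+\int_{x^0}^x\sum_py_p^{(2)}\,dx_p
+\sum_{\nu\ne2}\frac1{2-\nu}\sum_px_p\,y_p^{(\nu)} .
\end{multline*}
The constants $\ell_{jl}$ are the regularized integrals on $Y^\circ$ defined in \eqref{e:ell}.
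\end{theorem}

A similar formula holds whenever $\Sigma$ is finite and $\Def(\bar X)$ is smooth, in particular for all small transitions (Proposition \ref{p:isolated}). These formulas use the periods of $Y^\circ$ to all orders. In principle a finite order is enough.

\begin{theorem}\label{t:jet}
For every $D$ there is an integer $N=N(D)$ with the following property. Let $X\nearrow Y$ and $X'\nearrow Y'$ be conifold transitions such that $\bar X$ and $\bar X'$ have projective embeddings of degree at most $D$. Suppose that a linear isomorphism $H^3(Y^\circ,\C)\cong H^3(Y'^\circ,\C)$ identifies the $N$-jets of the two $B$ models at the points $[\Omega_Y]$ and $[\Omega_{Y'}]$. Then $B(X)$ and $B(X')$ are isogenous.
\end{theorem}

\subsection{Earlier work and remaining problems}

The idea that $B(X)$ is encoded on $Y^\circ$ is due to Lee, Lin and Wang. A related first order study is \cite{DDGP}. The argument in \cite[\S6.3]{LLW} uses only the first jet along the moduli space of $Y$, and it relies on the uniqueness of a maximal horizontal slice with a given first jet. Proposition \ref{p:example} shows that this uniqueness fails for abstract VHS, for jets of any order. For this reason we keep all orders in Theorems \ref{t:main} and \ref{t:formula}, and we use global methods for Theorem \ref{t:jet}. Nothing below depends on \cite[\S6.3]{LLW}.

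The logarithmic term in Theorem \ref{t:formula} was found in \cite[Proposition 3.16]{LLW}; the holomorphic part is what we add. The constants $\ell_{jl}$ are entries of the period matrix of the limiting mixed Hodge structure. Such entries were related to height pairings by Bloch--de Jong--Sert\"oz \cite{BdJS} and Beilinson \cite{Be}. Lemma \ref{l:dich} is a form of the known dichotomy between Hermitian and generic special geometries, cf.\ \cite{FL,Ce}. The main external tool is the theorem of Bakker--Tsimerman \cite{BT}, which we combine with Goursat's lemma in the way familiar from unlikely intersections.

We do not treat the $A$ model, for which see \cite{LR,LLW,LWW}. Three questions remain open: whether Theorem \ref{t:main}\,(3) holds for special $Y$ when $\Def(\bar X)$ is reducible, whether the isogeny in Theorem \ref{t:main}\,(1) is integral when the data are, and how large $N(D)$ is. Our proof gives no explicit bound for $N(D)$.

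\section{Periods of the open threefold}

In this section we compare the $3$-cycles on $X$, $Y$ and $Y^\circ$, and we define the refined $B$ models.

\begin{convention}
Homology and cohomology have rational coefficients unless otherwise stated. On $X$ and $Y$ we identify $H_3$ with $H^3$. Since $b_1=0$, the intersection form $(\,,\,)$ polarizes these spaces. We write $H=H^3(X)$. Primed symbols refer to a second threefold or transition.
\end{convention}

\subsection{Global topology}

Since $H^2(\OO_{\bar X})=0$, the Kuranishi family $\{X_t\}$ of $\bar X$ embeds in a projective space. Let $\varphi\ge0$ be a real algebraic function on this space with zero set $\Sigma$. Choose $\epsilon>0$ such that $\varphi|_{\bar X\setminus\Sigma}$ has no critical value in $(0,\epsilon]$. For $t$ near $0$, the manifolds $X_t\cap\{\varphi\ge\epsilon\}$ form a trivial differentiable bundle. Its central fiber is a deformation retract of $Y^\circ$. For a smooth fiber $X=X_t$ of the given degeneration, put $F=X\cap\{\varphi\le\epsilon\}$. We obtain maps
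$$H_3(Y^\circ)\oplus H_3(F)\to H_3(X),\qquad H_3(Y^\circ)\to H_3(Y).$$
They preserve intersection forms, the direct sum being orthogonal. Let $I\subset H_3(Y)$ be the image of the second map.

\begin{lemma}\label{l:top}
\begin{itemize}
\item[(i)] The image of $H_3(Y^\circ)$ in $H_3(X)$ is $V^\perp$.
\item[(ii)] $I$ is a sub-Hodge structure containing $H^{3,0}(Y)$, and $V^\perp/V_0\cong I$.
\item[(iii)] $\dim V_0\le h$ and $\dim(V+V^\perp)\ge h+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the exactness of $H_3(Y^\circ)\to H_3(X)\to H_3(F,\p F)\cong H_3(F)^*$.

Under $H_3(Y^\circ)\cong H^3_c(Y^\circ)$, the space $I$ is the kernel of $H^3(Y)\to H^3(\psi^{-1}\Sigma)$. It is therefore a sub-Hodge structure, and it contains $H^{3,0}(Y)$ because $\dim\psi^{-1}\Sigma\le2$. In particular the form is nondegenerate on $I$. Thus $I$ and $V^\perp/V_0$ are both the quotient of $H_3(Y^\circ)$ by its radical. This proves (ii).

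Finally $V+V^\perp=V_0^\perp$, and the symplectic space $V_0^\perp/V_0$ is nonzero by (ii). Since $\dim H=2h+2$, (iii) follows.
\end{proof}

\subsection{The refined $B$ models}\label{s:models}

Let $L\to\Def(\bar X)$ be the $\C^\times$-bundle of pairs $\lambda=(X_t,\Omega)$, where $\Omega$ generates the dualizing sheaf. Let $\lambda_0\in L$ correspond to a volume form $\Omega_Y$ on $Y$. Integration over cycles in the core gives a single-valued holomorphic map
$$P^\circ:(L,\lambda_0)\to H^3(Y^\circ,\C).$$
The next lemma goes back to Schlessinger \cite{Sch}. It shows that $P^\circ$ is an invariant of $Y^\circ$ and the contraction $\psi$.

\begin{lemma}\label{l:def}
Let $j:Y^\circ\to\bar X$ be the inclusion and $R$ a local Artin $\C$-algebra. Deformations of $\bar X$ over $R$ correspond to those deformations $Y^\circ_R$ of $Y^\circ$ for which $j_*\OO_{Y^\circ_R}\to\OO_{\bar X}$ is onto. If $\Sigma$ is finite, this condition always holds.
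\end{lemma}

\begin{proof}
By normality and induction on length, every deformation of $\bar X$ has structure sheaf $j_*\OO_{Y^\circ_R}$. Conversely, assume the surjectivity. By induction on length, $j_*\OO_{Y^\circ_R}\otimes_RE\to j_*(\OO_{Y^\circ_R}\otimes_RE)$ is onto for every finite $R$-module $E$. The right side is then an exact functor of $E$. Hence the map is bijective and $j_*\OO_{Y^\circ_R}$ is flat. If $\Sigma$ is finite, then $R^1j_*\OO_{Y^\circ}=0$ since $\bar X$ is Cohen--Macaulay, and the surjectivity follows.
\end{proof}

The Taylor series of $P^\circ$ is thus given by the de Rham classes $[\Omega_R]\in H^3_{dR}(Y^\circ_R/R)=H^3(Y^\circ,\C)\otimes R$.

The polarized deformations of $X$ form a smooth irreducible Deligne--Mumford stack of finite type. Fix an \'etale map to it from a smooth irreducible quasi-projective variety $M$. We regard $B(X)$ as a VHS on $M$. The classes of the volume forms over the universal cover of $M$ sweep out the \emph{period cone} $\Lambda\subset H_\C$. It is a connected immersed Lagrangian cone of dimension $h+1$, whose tangent spaces are the Hodge subspaces $F^2$ \cite{BG}. By openness of versality, the points of $L$ near $X$ fill an open subset of $\Lambda$.

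For a linear map $\pi:H_\C\to W$, an \emph{open piece} of $\pi\Lambda$ is a nonempty connected complex submanifold of $W$ onto which $\pi$ maps some open subset of $\Lambda$ submersively.

\begin{definition}
The \emph{$B$ model of $Y^\circ$} is the image of $P^\circ$ on the component of $L$ containing $X$. The \emph{linked $B$ model} is the set of vectors
$$\big(P^\circ(\lambda),\,[\Omega|_F]\big)\in H^3(Y^\circ,\C)\oplus H^3(F,\C)$$
for the smooth fibers $\lambda$ in this component. An \emph{isomorphism} between two models of the same kind is a $\Q$-linear isomorphism of the ambient spaces which respects the intersection forms on their duals and identifies an open piece of one model with an open piece of the other.
\end{definition}

The linking $[\Omega|_F]$ involves only the deformation of a small neighborhood of $\Sigma$ and its volume form.

\begin{definition}
$B(X)$ and $B(X')$ are \emph{isogenous} if there are dominant generically finite morphisms $Z\to M$ and $Z\to M'$ from a smooth irreducible variety $Z$, and an isomorphism between the two pulled back $\Q$-VHS which preserves the polarizations up to a scalar.
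\end{definition}

\section{Monodromy and the limiting mixed Hodge structure}

The goal of this section is to show that $V_0\ne0$ forces the monodromy of $X$ to be as large as possible.

\subsection{The algebraic monodromy group}

Let $G\subset\Sp(H)$ be the identity component of the Zariski closure of the monodromy group, and let $\g$ be its complex Lie algebra. The group $G$ is independent of $M$, since the image of $\pi_1(M)$ has finite index in the fundamental group of the stack.

We use the following standard facts \cite{An}, \cite[Chapter III]{GGK}. The group $G$ is semisimple. At each point $\g=\bigoplus\g^p$, where $\g^pH^{a,b}\subset H^{a+p,b-p}$ and $\overline{\g^p}=\g^{-p}$. All the Hodge flags lie in one $G(\C)$-orbit, which is closed because $\bigoplus_{p\ge0}\g^p$ is parabolic.

Fix a point and a generator $\Omega$ of $H^{3,0}$. The differential of the period map takes values in $\g^{-1}$, and the family is complete. Hence for each $a\in H^{2,1}$ there is $\theta_a\in\g^{-1}$ with $\theta_a\Omega=a$.

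\begin{lemma}\label{l:dich}
If $\g^{-2}\ne0$ or $\g^{-3}\ne0$, then $G=\Sp(H)$. Otherwise $\Lambda$ is open in an irreducible algebraic variety.
\end{lemma}

\begin{proof}
Let $0\ne\eta\in\g^{-2}$. Its two components $H^{3,0}\to H^{1,2}$ and $H^{2,1}\to H^{0,3}$ are dual to each other, so $\eta\Omega\ne0$. Choose $b\in H^{2,1}$ with $(b,\eta\Omega)\ne0$. Then
$$(\Omega,[\theta_b,\eta]\Omega)=-2(b,\eta\Omega)\ne0.$$
So we may assume $\g^{-3}\ne0$.

Identify $\mathfrak{sp}(H_\C)$ with $\operatorname{Sym}^2H_\C$ by $(vw)(z)=(v,z)w+(w,z)v$. Then $\g$ contains $\bar\Omega^2$, its conjugate $\Omega^2$, and their bracket, which is a nonzero multiple of $\Omega\bar\Omega$. It also contains $[\theta_a,\Omega^2]=2\Omega a$ for $a\in H^{2,1}$. Bracketing with $\bar\Omega^2$ and conjugating, we get $\Omega a,\bar\Omega a\in\g$ for all $a\in H^{2,1}\oplus H^{1,2}$. For $a,b$ in this space,
$$[\Omega a,\bar\Omega b]=(\Omega,\bar\Omega)\,ab+(a,b)\,\Omega\bar\Omega .$$
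Hence $ab\in\g$, and $\g=\mathfrak{sp}(H_\C)$.

If $\g^{-2}=\g^{-3}=0$, then $\g\Omega\subset F^2$. The orbit $\C^\times G(\C)\Omega$ contains $\Lambda$ and has dimension $h+1$.
\end{proof}

\begin{proposition}\label{p:dense}
If $X\nearrow Y$ is an extremal transition with $V_0\ne0$, then $G=\Sp(H)$.
\end{proposition}

\begin{proof}
Let $N\in\g$ be the logarithm of the unipotent part of the monodromy of the degeneration. Give $H$ the limiting mixed Hodge structure, with Hodge filtration $F_\infty$ \cite{Schmid,St}. The composite
$$H^3_c(Y^\circ)\to H^3(\bar X)\to H$$
is a morphism of mixed Hodge structures. Its image is $V^\perp$ and lies in $\ker N$.

If $N=0$, then $H$ is pure and polarized, so the sub-Hodge structure $V^\perp$ is nondegenerate. This contradicts $V_0\ne0$. Thus $N\ne0$. Next, the surjection $H^3_c(Y^\circ)\to I$ factors through $V^\perp$, and $F^3I\ne0$. Hence the line $F^3_\infty$ lies in $V^\perp_\C$, and $NF^3_\infty=0$ (cf.\ \cite{Wang}).

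We claim that $N$ does not preserve $F_\infty$. By strictness, $NF^p_\infty=\operatorname{im}N\cap F^{p-1}_\infty$. If this were contained in $F^p_\infty$ for all $p$, we would have $\operatorname{im}N=0$.

The flag $F_\infty=\lim e^{-zN}F(z)$ lies in the closed $G(\C)$-orbit of the Hodge flags. Conjugating by $G(\C)$, we obtain an element of $\bigoplus_{p\ge-1}\g^p$ which kills $\Omega$ and does not preserve the Hodge flag at our fixed point. Its component $\theta\in\g^{-1}$ is nonzero and kills $\Omega$. By duality $\theta$ also kills $H^{1,2}$. Therefore $\theta a\ne0$ for some $a\in H^{2,1}$. Now $[\theta,\theta_a]\Omega=\theta a\ne0$, so $\g^{-2}\ne0$, and Lemma \ref{l:dich} applies.
\end{proof}

\subsection{Linear projections of the period cone}

\begin{lemma}\label{l:rank}
Assume $G=\Sp(H)$. Every nonempty open subset of $\Lambda$ is Zariski dense in $H_\C$. A surjective linear map $\pi:H_\C\to W$ has generic rank $\min(h+1,\dim W)$ on $\Lambda$.
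\end{lemma}

\begin{proof}
By analytic continuation, the Zariski closure of an open subset of $\Lambda$ contains $\Lambda$. It is therefore monodromy invariant, hence $\Sp(H_\C)$-invariant, hence equal to $H_\C$. In the same way the spaces $F^2$ are Zariski dense in the Lagrangian Grassmannian.

It remains to find one Lagrangian subspace in general position with $K=\ker\pi$. After shrinking or enlarging $K$, we may assume $\dim K=h+1$. Put $K_0=K\cap K^\perp$, and write $K=K_0\oplus K_1$ and $K^\perp=K_0\oplus K_2$. Then $K_1$ and $K_2$ are symplectic of the same dimension, and $(K_1\oplus K_2)^\perp=K_0\oplus K_0'$ with $K_0'$ isotropic. The sum of $K_0'$ and the graph of an anti-symplectic isomorphism $K_2\to K_1$ is a Lagrangian complement to $K$.
\end{proof}

\section{From $B(X)$ to $B(Y)$}

In this section we prove Theorem \ref{t:main}\,(3). Two difficulties appear beyond the conifold case. The space $\Def(\bar X)$ may be reducible, and $\psi$ may contract irregular ruled surfaces which carry part of $H^3(Y)$. Neither causes trouble when $Y$ is very general; for the second this is an observation of Wilson \cite{Wi}. Here \emph{very general} means outside a countable union of nowhere dense locally closed analytic subsets of a Kuranishi space.

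\begin{proposition}
Let $Y$ be very general, and let $X\nearrow Y$ be an extremal transition.
\begin{itemize}
\item[(i)] The image of $\Def(Y)$ lies in every irreducible component of $\Def(\bar X)$.
\item[(ii)] $H_3(Y)\cong V^\perp/V_0$. The periods of $Y$ are the boundary values along $\Def(Y)$ of the periods of $X$ over $V^\perp$.
\end{itemize}
In particular $h^{2,1}(X)-h^{2,1}(Y)=\frac12(\dim V+\dim V_0)$.
\end{proposition}

\begin{proof}
Let $T$ be a Kuranishi space of smooth Calabi--Yau threefolds. A birational contraction of a fiber is defined by the pullback of a very ample line bundle, and it deforms with the fiber \cite[\S11]{KM}. This gives a holomorphic map $\kappa:T_1\to\Hilb$ from an open set $T_1\subset T$ to a Hilbert scheme. There are countably many line bundles, so countably many such maps account for all contractions of all fibers.

Let $\Hilb^\nu$ be the normalization of the reduced Hilbert scheme. The finite map $(T_1\times_{\Hilb}\Hilb^\nu)_{\rm red}\to T_1$ is an unramified covering outside a nowhere dense analytic subset. For $t$ outside this subset, each point of $\Hilb^\nu$ above $\kappa(t)$ lies on a local lift of $\kappa$. So every analytic branch of $\Hilb$ at $\kappa(t)=[\bar X]$ contains the image of the germ $(T_1,t)$. The map from $(\Hilb,[\bar X])$ to $\Def(\bar X)$ is smooth, since $H^1(\OO_{\bar X}(1))=H^2(\OO_{\bar X})=0$. This proves (i).

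A rational cycle whose period vanishes identically on $T$ is orthogonal to $F^2$ and to $\bar F^2$, so it is zero. Thus for very general $Y$ no nonzero rational class is orthogonal to $H^{3,0}(Y)$. By Lemma \ref{l:top}\,(ii) we get $I^\perp=0$, that is, $I=H_3(Y)$. The contractions $Y_t\to\bar X_t$ are isomorphisms over the core. Hence $P^\circ$ restricts to the periods of $Y_t$, and by (i) these are limits of periods of $X$. This proves (ii), and the last formula follows by counting dimensions.
\end{proof}

\begin{remark}
If $\Def(\bar X)$ is irreducible, we may replace any given $Y$ by a very general small deformation without changing the moduli space of $X$. In that case $B(Y)$ is always a sub-theory of $B(X)$.
\end{remark}

\section{From $Y^\circ$ to $B(X)$}

We now prove parts (1) and (2) of Theorem \ref{t:main}. The idea is that the agreement of $h+2$ periods of two $h$-dimensional families is an unlikely intersection.

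\subsection{Rigidity of partial periods}

We need the following special case of the Ax--Schanuel theorem.

\begin{theorem}[{Bakker--Tsimerman \cite[Theorem 1.1]{BT}}]\label{t:AS}
Let $Z$ be a smooth irreducible algebraic variety with a polarized integral VHS. Let $\check D$ be the orbit of a Hodge flag under the complex points of the connected algebraic monodromy group, and let $R\subset\check D$ be a closed algebraic subset of pure codimension $c$. Let $\Delta\subset Z$ be a connected locally closed complex submanifold of codimension less than $c$, on which a branch of the period map takes values in $R$. Then $\Delta$ is not Zariski dense in $Z$.
\end{theorem}

\begin{theorem}\label{t:rigid}
Let $X$ and $X'$ be Calabi--Yau threefolds, and assume $G=\Sp(H)$ for $X$. Let $\pi:H_\C\to W$ be a surjective linear map with $\dim W\ge h+2$, and let $\pi':H'_\C\to W$ be any linear map. If $\pi\Lambda$ and $\pi'\Lambda'$ have a common open piece, then $B(X)$ and $B(X')$ are isogenous. The isogeny is given by a $\Q$-linear map $g:H\to H'$ such that $\pi'g$ is a scalar multiple of $\pi$.
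\end{theorem}

\begin{proof}
Put $m=\dim W$, and let $S$ be the common open piece. By Lemma \ref{l:rank}, $S$ has dimension $h+1<m$ and is Zariski dense in $W$. In particular $\pi'$ is surjective. If $\Lambda'$ were open in an irreducible algebraic variety, the Zariski closure of $S$ would have dimension $\dim S$. So $G'=\Sp(H')$ by Lemma \ref{l:dich}. Lemma \ref{l:rank} now gives $\min(h'+1,m)=h+1$, that is, $h'=h$.

After shrinking $S$, the maps $t\mapsto\pi F^3_t$ and $t'\mapsto\pi'F'^3_{t'}$ embed small open subsets of $M$ and $M'$ onto the same connected submanifold of $\mathbb P(W)$. Let $\Delta\subset M\times M'$ be the graph of the resulting biholomorphism. Let $Z$ be the smooth locus of its Zariski closure. Then $Z$ is irreducible, it dominates both factors, and $\dim Z\le2h$.

Let $K\subset\Sp(H)\times\Sp(H')$ be the connected algebraic monodromy group of the direct sum of the two VHS on $Z$. Passing to a finite \'etale cover and shrinking $\Delta$, we may assume that the monodromy lies in $K$ and that $\Delta\subset Z$. The submanifold $\Delta$ is still Zariski dense. The images of $\pi_1(Z)$ in $\pi_1(M)$ and $\pi_1(M')$ have finite index, so $K$ surjects onto both factors.

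Suppose that $K=\Sp(H)\times\Sp(H')$. Then $\check D$ is the product of the two full varieties of isotropic flags $F^3\subset F^2$. On the open sets where they are defined, the maps $F\mapsto\pi F^3$ and $F'\mapsto\pi'F'^3$ to $\mathbb P(W)$ are smooth. Therefore the closure $R$ of
$$\{(F,F')\mid\pi F^3=\pi'F'^3\ne0\}$$
has pure codimension $m-1\ge h+1$. The period map sends $\Delta$ into $R$, and $\Delta$ has codimension at most $h$ in $Z$. This contradicts Theorem \ref{t:AS}.

By Goursat's lemma, the Lie algebra of $K$ is then the graph of an isomorphism $\mathfrak{sp}(H)\cong\mathfrak{sp}(H')$ over $\Q$. Every automorphism of $\mathfrak{sp}_{2h+2}(\C)$ is inner. Hence $H_\C$ and $H'_\C$ are isomorphic irreducible $K$-modules, and $\Hom_K(H,H')=\Q g$ for an isomorphism $g$. By Schur's lemma $g$ preserves the forms up to a scalar. By the theorem of the fixed part \cite{Schmid}, the line $\Q g$ is a sub-Hodge structure of weight zero at each point, so it has type $(0,0)$. Thus $g$ is an isomorphism of VHS over $Z$.

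Both period maps are immersions, and $F'_{t'}=gF_t$ on $Z$. So a tangent vector to $Z$ which is killed by one projection is killed by the other. Both projections are therefore generically finite, and we have an isogeny.

Finally, $\pi'gv\wedge\pi v=0$ on an open subset of $\Lambda$, hence on $H_\C$ by Lemma \ref{l:rank}. Since $\pi$ has rank at least two, $\pi'g$ is a scalar multiple of $\pi$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{t:main}\,(1)]
Identify the ambient spaces of the two linked $B$ models by the given isomorphism. Let $\pi$ and $\pi'$ be the restriction maps from $H$ and $H'$ to this space. A rational functional on $H$ which vanishes on an open subset of $\Lambda$ kills $F^2+\bar F^2=H_\C$. So $\pi(H)$ is the smallest rational subspace whose complexification contains the common open piece. The same holds for $\pi'(H')$, and thus $\pi(H)=\pi'(H')=:W$.

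By Lemma \ref{l:top}, the dual of $W$ is $V+V^\perp$. It has dimension at least $h+2$, and its intersection form has radical $V_0$. Since the forms agree, $\dim V_0=\dim V_0'$. If $V_0\ne0$, Proposition \ref{p:dense} and Theorem \ref{t:rigid} give the isogeny.

If $V_0=0$, then $\pi$ and $\pi'$ are isomorphisms onto $W$. The map $g=\pi'^{-1}\pi$ is a rational isometry which carries an open subset of $\Lambda$ onto an open subset of $\Lambda'$. It matches the lines $F^3$, the tangent spaces $F^2$, and the spaces $F^1=(F^3)^\perp$. So $g$ is a Hodge class along the graph of a local biholomorphism from $M$ to $M'$. By Cattani--Deligne--Kaplan \cite{CDK}, a component $Z$ of the locus of Hodge classes containing this graph is algebraic and finite over $M\times M'$. It dominates both factors, and $g$ defines an isomorphism of VHS on its smooth locus. The projections are generically finite by the same argument as before.
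\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}\,(2)]
Argue in the same way with the restriction to $H^3(Y^\circ)$. Now $W$ is dual to $V^\perp$, so $\dim W=2h+2-\dim V$. We have $G=\Sp(H)$ by Proposition \ref{p:dense}. If $\dim V\le h$, Theorem \ref{t:rigid} applies. If $\dim V>h$, then $\Lambda\to W_\C$ is generically a submersion by Lemma \ref{l:rank}.

In a conifold transition, $V$ is spanned by disjoint $3$-spheres with nonzero periods (see \S\ref{s:node}). Hence $V_0=V\ne0$, and $\dim V\le h$ by Lemma \ref{l:top}\,(iii).
\end{proof}

\section{Explicit reconstruction of the periods}

We first compute the contribution of a node exactly. The Euler relation then yields Theorem \ref{t:formula}. In \S\ref{s:iso} the method is extended to other isolated singularities.

\subsection{Local geometry at a node}\label{s:node}

Let $X\nearrow Y$ be a conifold transition. Then $L$ is smooth \cite{Ka}. The following is a version of Vey's isochore Morse lemma \cite{Vey}.

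\begin{lemma}\label{l:normal}
Near the $i$-th node there are coordinates in which the family over $L$ and its volume form are
$$z_1^2+\dots+z_4^2=w_i(\lambda),\qquad\Omega=\Omega_0:=\frac{dz_1\wedge dz_2\wedge dz_3}{2\pi^2z_4},$$
with $w_i$ holomorphic on $L$.
\end{lemma}

\begin{proof}
By the Morse lemma with parameters, the family is $\sum z_a^2=t(\lambda)$ and $\Omega=f\Omega_0$ for a unit $f(z,\lambda)$. The average $f_0$ of $f$ over $\mathrm{SO}(4,\R)$ is a function of $\sum z_a^2$ and $\lambda$. It is therefore a nonzero constant on each fiber.

For $\xi\in\mathfrak{so}(4)$ we have $f-(e^\xi)^*f=-\xi\big(\int_0^1(e^{s\xi})^*f\,ds\big)$. Averaging with a bounded measurable choice of logarithms gives $f-f_0=\sum_b\xi_b(c_b)$, where the $\xi_b$ form a basis of $\mathfrak{so}(4)$ and the $c_b$ are holomorphic. The fields $\xi_b$ preserve the fibers and $\Omega_0$. Hence $(f-f_0)\Omega_0=d(\iota_v\Omega_0)$ with $v=\sum c_b\xi_b$.

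The time-dependent field $-v/(f_0+s(f-f_0))$ vanishes at $z=0$, so its flow exists near $z=0$ for $0\le s\le1$. By Moser's argument it pulls $f\Omega_0$ back to $f_0\Omega_0$. Finally, rescale $z$ by $f_0^{1/2}$.
\end{proof}

Orient the vanishing sphere $S_i=\sqrt{w_i}\,S^3$ so that $\int_{S_i}\Omega=w_i$. Fix a small $\varepsilon>0$, and let $Y_\varepsilon\subset Y^\circ$ be the complement of the balls $|z|^2<2\varepsilon^2$. Choose a smooth family of embeddings $\iota_\lambda$ of $Y_\varepsilon$ into the fibers, equal to the identity at $\lambda_0$ and given near the $i$-th boundary component by
$$z\mapsto z+\frac{w_i\,\bar z}{2|z|^2}.$$
The complement of the image is a union of Milnor fibers $F_i$.

The group $H_3(F_i,\p F_i;\Z)$ is generated by a disc $D_i$ meeting $S_i$ once. We parametrize it by
$$z=\Big(\ii\,\big(\rho-\tfrac{w_i}{4\rho}\big)\,n,\ \ \rho+\tfrac{w_i}{4\rho}\Big),\qquad n\in S^2\subset\R^3,$$
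where $\log\rho$ runs along the segment from $\log(\sqrt{w_i}/2)$ to $\log\varepsilon$. Its boundary is the image under $\iota_\lambda$ of the fixed sphere $\{(\ii\,\varepsilon n,\varepsilon)\}$. Direct integration gives
\begin{equation}\label{e:disc}
\begin{split}
\int_{D_i}\Omega&=\frac{2}{\pi\ii}\int_{\sqrt{w_i}/2}^{\varepsilon}\Big(\rho-\frac{w_i}{4\rho}\Big)^2\frac{d\rho}{\rho}\\
&=\frac1{2\pi\ii}\Big(w_i\log\frac{w_i}{4\varepsilon^2}+2\varepsilon^2-\frac{w_i^2}{8\varepsilon^2}\Big).
\end{split}
\end{equation}
We fix the sign of the intersection form so that $(D_i,S_i)=1$.

\subsection{The prepotential}\label{s:prep}

Choose a symplectic basis $\alpha_p,\beta_p,\Gamma_j,\gamma_j$ of $H_3(X,\Z)$ modulo torsion, with $0\le p\le h-\mu$ and $1\le j\le\mu$, such that the $\Gamma_j$ span $V$ and $(\beta_p,\alpha_p)=(\gamma_j,\Gamma_j)=1$. Write $[S_i]=\sum_ja_{ij}\Gamma_j$. With suitable orientations, $A=(a_{ij})$ is the relation matrix of the exceptional curves \cite[Theorem 1.14]{LLW}. Set
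$$x_p=\int_{\alpha_p}\Omega,\qquad y_p=\int_{\beta_p}\Omega,\qquad r_j=\int_{\Gamma_j}\Omega,\qquad f_j=\int_{\gamma_j}\Omega .$$
Then $w_i=\sum_ja_{ij}r_j$. Since $H_4(F,\p F)=H^2(F)=0$, we have $H_3(Y^\circ)\cong V^\perp$. Thus $P^\circ=(x,r,y)$.

By \cite{Fr}, see also \cite[\S3]{LLW}, the common kernel of the $dw_i$ at $\lambda_0$ is the tangent space to the deformations of $(Y,\Omega_Y)$, and it has codimension $\mu$. So the $dr_j$ are independent. After replacing some pairs $(\alpha_p,\beta_p)$ by $(\beta_p,-\alpha_p)$, the $x_p$ are coordinates on the Lagrangian period cone of $Y$. Therefore $(x,r)$ are coordinates on $L$, with $\lambda_0=(x^0,0)$, and the $B$ model of $Y^\circ$ is the graph of $y(x,r)$. Because $\Lambda$ is a Lagrangian cone, the prepotential $u$ satisfies
\begin{equation}\label{e:u}
2u=\sum_px_py_p+\sum_jr_jf_j,\qquad du=\sum_py_p\,dx_p+\sum_jf_j\,dr_j .
\end{equation}

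Since $(\gamma_j,S_i)=a_{ij}$, the class $\gamma_j$ is represented by $\sum_ia_{ij}D_i+\iota_\lambda\theta_j$ for a fixed chain $\theta_j$ in $Y_\varepsilon$. It is a truncation of a chain in $Y$ bounding the $j$-th relation among the exceptional curves. Define
\begin{equation}\label{e:ell}
\ell_{jl}:=\int_{\theta_j}\frac{\p(\iota_\lambda^*\Omega)}{\p r_l}\Big|_{\lambda_0}-\frac{\log4\varepsilon^2}{2\pi\ii}\sum_ia_{ij}a_{il}.
\end{equation}
This involves only first order deformations of $Y^\circ$.

\begin{proof}[Proof of Theorem \ref{t:formula}]
By \eqref{e:disc}, the function
\begin{align*}
\hat f_j&:=f_j-\sum_i\frac{a_{ij}\,w_i\log w_i}{2\pi\ii}\\
&\phantom{:}=\int_{\theta_j}\iota_\lambda^*\Omega+\sum_i\frac{a_{ij}}{2\pi\ii}\Big(2\varepsilon^2-w_i\log4\varepsilon^2-\frac{w_i^2}{8\varepsilon^2}\Big)
\end{align*}
is single-valued and smooth near $\lambda_0$. It is holomorphic off the discriminant, hence everywhere, and $\p\hat f_j/\p r_l(\lambda_0)=\ell_{jl}$. By \eqref{e:u}, the function
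$$\hat u:=u-\sum_i\frac{w_i^2\,(\log w_i-\frac12)}{4\pi\ii}$$
is holomorphic, with $\p\hat u/\p x_p=y_p$ and $\p\hat u/\p r_j=\hat f_j$.

Let $E=\sum_jr_j\,\p/\p r_j$. Then \eqref{e:u} gives $(2-E)u=\sum_px_py_p$. Since $(2-E)\big(w_i^2(\log w_i-\frac12)\big)=-w_i^2$, we obtain
\begin{equation}\label{e:euler}
(2-E)\,\hat u=\sum_px_py_p+\sum_i\frac{w_i^2}{4\pi\ii}.
\end{equation}
For $\nu\ne2$, the part of degree $\nu$ in $r$ reads $(2-\nu)\hat u^{(\nu)}=\sum_px_py_p^{(\nu)}$. The remaining part is determined by $\p\hat u^{(2)}/\p x_p=y_p^{(2)}$ and $\hat u^{(2)}(x^0,r)=\frac12\sum\ell_{jl}r_jr_l$.
\end{proof}

\begin{remark}
The quadratic part of \eqref{e:euler} says that
$$\sum_px_py_p^{(2)}=-\frac{r^tA^tAr}{4\pi\ii}.$$
So the matrix $A^tA$, which gives the monodromy of a generic smoothing, can be read from the second order periods of $Y^\circ$.
\end{remark}

\subsection{Isolated singularities}\label{s:iso}

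Assume now only that $\Sigma$ is finite and $\Def(\bar X)$ is smooth. This holds for terminal singularities \cite{Na} and for isolated complete intersection singularities \cite{Gr}. Choose a symplectic basis as above, except that $\Gamma_1,\dots,\Gamma_d$ now span $V_0$. The periods $x_p,y_p,r_j$ are those of the linked $B$ model, and the $r_j$ are periods of $Y^\circ$. The missing periods are $f_1,\dots,f_d$.

Cut $\gamma_j$ along $\p F$ into a chain $D_j$ in $F$ and a chain $\theta_j$ in the core. By general position in the $5$-manifold $\p F$, we may take the boundaries to be disjoint embedded totally real surfaces in $Y^\circ$. They have a Stein neighborhood, on which the family is holomorphically trivial after shrinking. Let the boundaries move by this trivialization. Then
$$f_j=e_j+\delta_j,\qquad e_j:=\int_{D_j}\Omega,\qquad\delta_j:=\int_{\theta_j}\Omega .$$
The integral $e_j$ is local at $\Sigma$, like \eqref{e:disc}. By Stokes' theorem, $\delta_j$ is holomorphic on $L$. Define
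$$\vartheta:=\sum_p(x_p\,dy_p-y_p\,dx_p)+\sum_j(r_j\,de_j-e_j\,dr_j).$$

\begin{proposition}\label{p:isolated}
The $r_j$ extend to coordinates $(s,r)$ on $L$ with $\lambda_0=(0,0)$. The form $\vartheta$ is holomorphic, and $\delta_j=\frac12(dq+\vartheta)(\p/\p r_j)$, where
$$q=\sum_{j,l}\frac{\p\delta_j}{\p r_l}(\lambda_0)\,r_jr_l-\int_0^s\sum_a\vartheta\Big(\frac{\p}{\p s_a}\Big)^{(2)}ds_a+\sum_{\nu\ne2}\frac{\vartheta(E)^{(\nu)}}{2-\nu}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{l:def}, $T_{\lambda_0}L$ is the space $\mathbb H^3(Y^\circ,\Omega^{\ge2})$ of first order deformations of $(Y^\circ,\Omega)$. The differential $dP^\circ$ is the natural map to $H^3(Y^\circ,\C)$, so its image contains Deligne's $F^2$. Since $H^0(Y^\circ,\Omega^3)=\C\Omega_Y$, the space $F^3$ is a line of weight $3$. Hence $H^3(Y^\circ)/W_3$ has type $(2,2)$, and $H^3(Y^\circ,\C)=F^2+W_3$.

Cycles in $Y^\circ$ representing the $\Gamma_j$ are independent. They vanish in $H_3(Y)$ by Lemma \ref{l:top}, so they annihilate $W_3=\operatorname{im}H^3(Y)$. They are therefore independent on $F^2$. Thus $r_j(\lambda_0)=0$ and the $dr_j$ are independent.

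Since $\Lambda$ is a Lagrangian cone, $\sum(x_p\,dy_p-y_p\,dx_p)+\sum(r_j\,df_j-f_j\,dr_j)=0$. With $q:=\sum r_j\delta_j$, this reads
$$\vartheta=2\sum_j\delta_j\,dr_j-dq.$$
Evaluating on $E$, $\p/\p s_a$ and $\p/\p r_j$ gives $(2-E)q=\vartheta(E)$, then $\p q/\p s_a=-\vartheta(\p/\p s_a)$, and then the formula for $\delta_j$. The formula for $q$ follows as before.
\end{proof}

\section{Reconstruction from finite jets}

We return to conifold transitions. By \S\ref{s:prep}, the $B$ model of $Y^\circ$ is a germ of a submanifold at $[\Omega_Y]$. Its \emph{$N$-jet} is the subscheme cut out on it by the $(N+1)$-st power of the maximal ideal.

\subsection{A uniform bound on the order of contact}

\begin{proof}[Proof of Theorem \ref{t:jet}]
Nodal Calabi--Yau threefolds of degree at most $D$, embedded by complete linear systems, lie in finitely many Hilbert schemes. Let $T$ be the variety of pairs $s=(\bar X_s,\Omega_s)$, where $\bar X_s$ is a Calabi--Yau threefold with at most nodes in one of these schemes and $\Omega_s$ is a volume form. Each $s$ gives a holomorphic germ
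$$P_s:(T,s)\to H^3(\bar X_s^{\rm reg},\C).$$
If $s$ comes from a conifold transition, then $(T,s)\to L$ is smooth. In that case $P_s$ has constant rank, and its image is the $B$ model of $Y^\circ$.

We claim that the germs $P_s$ form a definable family in the structure $\R_{\rm an,exp}$, which is o-minimal \cite{DM}. By Hardt's triviality theorem, $T$ is a finite union of semialgebraic sets over each of which the pairs $(\bar X_s,\operatorname{Sing}\bar X_s)$ are semialgebraically trivial. Over each set, choose semialgebraic families of cycles giving a basis of $H_3(\bar X_s^{\rm reg})$. For $t$ close to $s$, move these cycles into $\bar X_t$ by nearest point projection in a fixed real algebraic embedding of projective space. The components of $P_s(t)$ are then integrals of semialgebraic functions with parameters $(s,t)$. By Comte--Lion--Rolin \cite{CLR}, such integrals are polynomials in globally subanalytic functions and their logarithms. This proves the claim.

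Consider the definable set of triples $(s,s',g)$ such that $P_s$ and $P_{s'}$ have constant rank and $g$ is a linear isomorphism with $gP_s(s)=P_{s'}(s')$. Let $\Lambda_{s'}$ be the smooth germ represented by the image under $P_{s'}$ of any sufficiently small ball. Put
$$\kappa(s,s',g)=\sup\big\{e\ \big|\ \operatorname{dist}\big(gP_s(t),\Lambda_{s'}\big)=O(|t-s|^e)\text{ as }t\to s\big\}.$$
This function is definable, because $(a,e)\mapsto a^e$ is definable. On the other hand, $\kappa$ is the order of vanishing at $s$ of the ideal of $\Lambda_{s'}$ pulled back by $gP_s$. So its finite values form a definable set of integers, and this set is finite by o-minimality. Let $N\ge1$ be an upper bound for it.

If $g$ identifies the $N$-jets of two $B$ models, then $\kappa\ge N+1$, and hence $\kappa=\infty$. Thus $g$ maps one germ into the other. The germs have the same dimension, so they are identified. They then have a common open piece away from the two discriminants. Since $\dim H^3(Y^\circ)=2h+2-\mu\ge h+2$, Proposition \ref{p:dense} and Theorem \ref{t:rigid} complete the proof.
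\end{proof}

\subsection{Finite jets of abstract variations}

The last result shows that Theorem \ref{t:jet} depends on the geometric origin of the VHS.

\begin{proposition}\label{p:example}
Let $X\nearrow Y$ be a conifold transition and let $N\ge1$. Near $[\bar X]$ there are uncountably many distinct germs of polarized VHS which have the same discriminant and integral local system as $B(X)$, and whose extended Hodge filtrations agree with that of $B(X)$ to order $N$ along $\Def(Y)$.
\end{proposition}

\begin{proof}
We may assume that $x_0\ne0$ at $\lambda_0$. For $c\in\C$ put
$$u_c=u+c\,r_1^{N+3}/x_0^{N+1}.$$
This is homogeneous of degree two, so the graph of $du_c$ is a Lagrangian cone. It has the same monodromy as $\Lambda$. Let $F^3$ be the line through a point of this cone, $F^2$ the tangent space, and $F^1=(F^3)^\perp$. These flags satisfy Griffiths transversality and are distinct for distinct $c$. They agree to order $N$ along $r=0$, since the Hessian of $u_c-u$ is divisible by $r_1^{N+1}$.

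It remains to check that the Hodge--Riemann form on $F^2$ keeps its signature, and its sign on $F^3$. In the coordinates $(x,r)$ this form is a constant multiple of $\operatorname{Im}\operatorname{Hess}u_c$. By Theorem \ref{t:formula}, $\operatorname{Im}\operatorname{Hess}u$ is a bounded matrix plus the block
$$-\frac1{2\pi}\sum_ia_{ij}a_{il}\log|w_i|$$
in the $r$ directions. All eigenvalues of this block tend to $+\infty$ at $\lambda_0$, because $A$ has rank $\mu$. The block in the $x$ directions tends to the nondegenerate matrix belonging to $Y$. Hence the inverse of $\operatorname{Im}\operatorname{Hess}u$ is bounded near $\lambda_0$. Since $\operatorname{Hess}(u_c-u)\to0$, the signature is unchanged near $\lambda_0$. The value of the form on the generator $(x,r)$ of $F^3$ tends to its value on $\Omega_Y$, so its sign is also unchanged.
\end{proof}

\end{document}
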